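\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,booktabs,enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newlist{assumpenum}{enumerate}{1}
\setlist[assumpenum]{leftmargin=3.5em, label=A\arabic*), ref=A\arabic*, font=\bfseries}

\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}
\allowdisplaybreaks

\title{\bf Sharp Efficiency Comparisons of Platform Designs and Separate Trials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A platform trial is expected to compare two interventions at least as precisely as separate trials that enroll the same number of participants on each active arm. Huang and Luedtke state a theorem to this effect for relative risks with censored outcomes. We show that the statement is false in general, and we find the exact result that replaces it. Let $p$ bound the covariate-specific risk on control. For efficient estimators, the worst-case ratio of the platform variance to the separate-trial variance is $\max\{1,4p/(6-3p)\}$ if some enrollment window randomizes only the two interventions and control, and is $1$ otherwise. The platform is therefore never worse when $p\le 6/7$, and never worse by more than a factor of $4/3$. Both constants are optimal. The result allows arbitrary covariates and holds whether or not relative risks are constant across windows. We further bound the size of the gain from below, identify the designs in which it is always strict, and extend the worst-case formula to unequal allocations and to contrasts of many interventions.
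\end{abstract}

\section{Introduction}

Platform trials evaluate several interventions against a common control under one protocol, with interventions entering and leaving over time \citep{Saville2016,Woodcock2017}. Sharing the control arm reduces enrollment. It also correlates the efficacy estimates of different interventions, which should help when two of them are compared, since errors made on the control arm then partly cancel.

The closest earlier work is that of \citet{HL}, hereafter HL, whose framework we adopt. They contrast the relative risks of two interventions using censored outcomes and a discrete baseline covariate. Let $\kappa$ be the size of the platform trial divided by the total size of the separate trials, and let $\rho\le 1$ be the value of $\kappa$ at which both enroll equally many participants on each active arm. Theorem 4.1 of HL states that the platform confidence interval is asymptotically no wider when $\kappa=\rho$, and is shorter when $\kappa>\rho$. (Statement numbers refer to the arXiv version, which is the one we have examined.) They assume equal randomization and relative risks that are constant across enrollment windows, and they leave continuous covariates to future work.

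Other research has studied how best to analyze or allocate a given platform trial. \citet{Marschner2022} combine randomized comparisons from different periods by network meta-analysis. \citet{Qian2024} and \citet{Bofill2026} develop estimands and covariate-adjusted estimators, and \citet{DAlessandro2026} determine when non-concurrent controls improve survival analyses. \citet{Bofill2024} optimize allocation ratios for comparisons with control when outcomes are continuous. We are not aware of any work that revisits the comparison made by HL or determines its sharp form.

That comparison turns out to depend on a second source of correlation. A covariate-adjusted estimator averages over an estimated covariate distribution, and a platform trial shares this estimate between interventions just as it shares controls. If two interventions work in different subgroups, the resulting correlation is negative. We determine exactly when it can outweigh the benefit of the shared control.

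Our contributions are as follows:
\begin{enumerate}[leftmargin=3.5em,label=\arabic*),font=\bfseries]
\item In Section~\ref{sec:motivation}, we give two counterexamples to Theorem 4.1 of HL. The first reflects a limitation of the design, which no regular estimator can overcome. The second reflects a limitation of their estimator and occurs at every event rate.
\item In Section~\ref{sec:guarantees}, we find the exact threshold on $\kappa$ above which the platform is at least as efficient for all data-generating laws. It lies between $\rho$ and $4\rho/3$, and equals $\rho$ whenever control risks are at most $6/7$. In the latter case we also quantify the gain and characterize when it is always strict.
\item In Section~\ref{sec:general}, we give the exact worst-case efficiency ratio for pairwise contrasts under arbitrary allocations in both designs, and extend it to contrasts of any number of interventions. This yields the smallest platform trial that can replace given separate trials without loss.
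\end{enumerate}
Section~\ref{sec:prelim} describes the setting, and Section~\ref{sec:bounds} collects the efficiency bounds that we compare. Section~\ref{sec:numerical} gives a numerical illustration and Section~\ref{sec:conclusion} discusses limitations. Proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Randomization schemes}

There are $k\ge2$ active interventions, indexed by $[k]=\{1,\ldots,k\}$, and a control, indexed by $0$. Enrollment takes place in finitely many windows. In window $w$, the control and a nonempty set $\A_w\subseteq[k]$ of $k_w$ interventions are available. We write $\bw_a$ for the nonempty set of windows in which intervention $a$ is available.

The \emph{platform trial} enrolls $n$ independent and identically distributed (iid) participants. The expected number on arm $a\in\A_w\cup\{0\}$ in window $w$ is $n_{aw}>0$, and $n_w=\sum_a n_{aw}$. The \emph{separate trials} are $k$ independent two-arm trials, each an iid sample. In each window $w\in\bw_a$, trial $a$ expects to enroll $m_{aw}>0$ participants on intervention $a$ and $m^0_{aw}>0$ on its own control. We put $\bar m_{aw}=m_{aw}+m^0_{aw}$, $m=\sum_{a,w}\bar m_{aw}$ and $\kappa=n/m$. In asymptotic statements, all of these numbers grow in fixed proportions.

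We call the designs \emph{balanced} if there are numbers $N_w$ such that, for all available arms,
\begin{equation}\label{eq:balanced}
m_{aw}=m^0_{aw}=N_w,\qquad n_{aw}=\frac{\kappa}{\rho}N_w,\qquad\text{where}\quad \rho=\frac{\sum_w (k_w+1)N_w}{\sum_w 2k_wN_w}.
\end{equation}
These are the designs studied by HL, and $\rho$ is the constant in their theorem.

\subsection{Data structure, assumptions, and estimands}

Each participant contributes $U=(X,\Delta,A,W,Z)$. Here $A$ is the arm, $W$ is the window, and $Z$ is a baseline covariate with values in any measurable space. For an event time $T$ and a censoring time $C$, we have $X=\min(T,C)$ and $\Delta=1(T\le C)$. Unlike HL, we let the separate trials record $W$, which can only help them.

Fix a time $t$. Let $P_w$ be the distribution of $Z$ in window $w$, and let $\langle\cdot,\cdot\rangle_w$ and $\|\cdot\|_w$ be the inner product and norm of $L^2(P_w)$. Given $(A,W,Z)=(a,w,z)$, let $T$ have continuous cumulative hazard $\Lambda_{aw}(\cdot|z)$ and survival function $S_{aw}(\cdot|z)$, and let $G_{aw}(t'|z)$ be the probability that $C\ge t'$. The conditional risk, marginal risk and relative risk are
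\[
F_{aw}(z)=1-S_{aw}(t|z),\qquad \mu_{aw}=\int F_{aw}\,dP_w,\qquad \gamma_{aw}=\mu_{aw}/\mu_{0w}.
\]
Relative risks within a covariate stratum are covered by restricting attention to that stratum. Doing so multiplies all expected counts in a window by the same factor, and leaves our worst-case constants unchanged. We assume the following throughout.
\begin{assumpenum}[series=assumptions]
\item\label{A1} \textit{Randomization:} In each trial, $A$ and $Z$ are independent given $W$.
\item\label{A2} \textit{Censoring and positivity:} $C$ and $T$ are independent given $(A,W,Z)$. Each $\mu_{aw}$ is positive, and $S_{aw}(t|z)$ and $G_{aw}(t|z)$ are bounded away from zero.
\item\label{A3} \textit{Common population:} $P_w$, $\Lambda_{aw}$ and $G_{aw}$ are the same in every trial in which they appear.
\end{assumpenum}
The censoring condition of HL conditions on sets of windows rather than on $W$. The two versions agree if there is one window or if $Z$ records the window. As in HL, \ref{A3} puts the designs on an equal footing but is not used in the analysis: each separate trial has its own nuisance parameters. Otherwise the separate trials would themselves form a platform trial.

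For $p\in(0,1]$, let $\M(p)$ be the class of laws that satisfy \ref{A1}--\ref{A3} and have $F_{0w}(z)\le p$ for all $w$ and $z$. The choice $p=1$ imposes no restriction. The number $p$ describes the true law and is not used by any estimator. The next condition is optional.
\begin{assumpenum}[resume=assumptions]
\item\label{A4} \textit{Constancy:} For each $a\in[k]$, $\gamma_{aw}$ takes the same value $\gamma_a$ for all $w\in\bw_a$.
\end{assumpenum}
We consider two analyses. \emph{With constancy}, \ref{A4} holds and may be exploited, and the estimand $\theta$ is a continuously differentiable function of $(\gamma_a)_{a\in[k]}$. \emph{Without constancy}, $\theta$ is a continuously differentiable function of all the $\gamma_{aw}$, such as a difference of weighted averages over windows. In both cases $c\neq0$ denotes the gradient of $\theta$ with respect to the log relative risks.

For disjoint sets $I,J\subseteq[k]$, not both empty, the contrast has \emph{sign pattern} $(I,J)$ if the coordinates of $c$ are nonnegative for interventions in $I$, nonpositive for those in $J$, and zero for all others. A \emph{pairwise contrast} has pattern $(\{1\},\{2\})$. Examples are $\gamma_1-\gamma_2$, $\gamma_1/\gamma_2$ and, up to sign, every contrast allowed by HL.

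\section{Inference and efficiency bounds}\label{sec:bounds}

This section assembles standard ingredients in the form that we need.

\subsection{Window-specific estimators}

Define $r_{aw}=F_{aw}/\mu_{aw}$, which is nonnegative with mean one, and $u_{aw}=r_{aw}-r_{0w}$. The function $u_{aw}$ measures effect modification: it vanishes exactly when $F_{aw}/F_{0w}$ does not depend on $z$. Define also
\[
s_{aw}=\frac{1}{\mu_{aw}^2}\int\!\!\int_0^t\frac{S_{aw}(t|z)^2}{S_{aw}(t'|z)G_{aw}(t'|z)}\,\Lambda_{aw}(dt'|z)\,P_w(dz)>0 .
\]
Since $\int_0^t d\Lambda/S=1/S(t)-1$, for any lower bound $g>0$ on $G_{aw}(t|\cdot)$ we have
\begin{equation}\label{eq:sbounds}
\frac1{\mu_{aw}}-\|r_{aw}\|_w^2\;\le\; s_{aw}\;\le\;\frac1g\Big(\frac1{\mu_{aw}}-\|r_{aw}\|_w^2\Big),
\end{equation}
with equality on the left when there is no censoring before $t$.

Let $M(dt')=1(X\in dt',\Delta=1)-1(X\ge t')\Lambda_{AW}(dt'|Z)$, and set
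\begin{align}\label{eq:IF}
f_{aw}(U)={}&\frac{n}{n_w}1(W=w)\{r_{aw}(Z)-1\}\nonumber\\
&+\frac{n}{n_{aw}}\frac{1(A=a,W=w)}{\mu_{aw}}\int_0^t\frac{S_{aw}(t|Z)}{S_{aw}(t'|Z)G_{aw}(t'|Z)}\,M(dt').
\end{align}
Under \ref{A1} and \ref{A2}, this is the nonparametric efficient influence function of $\log\mu_{aw}$ in the platform trial (\citealp{Hubbard2000}; \citealp[Theorem 2]{Westling2024}). We call estimators $\hat\mu_{aw}$ efficient if
\begin{equation}\label{eq:AL}
\log\hat\mu_{aw}-\log\mu_{aw}=n^{-1}\sum_{i=1}^n f_{aw}(U_i)+o_p(n^{-1/2}).
\end{equation}
If $Z$ has finite support, then \eqref{eq:AL} holds for the stratified Nelson--Aalen or Kaplan--Meier estimate of $F_{aw}(z)$, averaged over the empirical distribution of $Z$ in window $w$. This follows from the delta method \citep[Section 20.3]{Vaart2000}. For Euclidean $Z$, \citet[Theorem 4]{Westling2024} establish \eqref{eq:AL} for a cross-fitted estimator under consistency, boundedness and product-rate conditions on its nuisance estimates. Each separate trial is a platform trial with one intervention, so the same statements apply to it.

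\subsection{Efficiency bounds}

For $b\in\mathbb R^{\A_w}$, define
\begin{align}
Q_w(b)&=\sum_a\frac{b_a^2s_{aw}}{n_{aw}}+\frac{s_{0w}}{n_{0w}}\Big(\sum_a b_a\Big)^2+\frac1{n_w}\Big\|\sum_a b_au_{aw}\Big\|_w^2,\label{eq:Q}\\
Q^\dagger_w(b)&=\sum_a b_a^2\tau_{aw}^2,\qquad \tau_{aw}^2=\frac{s_{aw}}{m_{aw}}+\frac{s_{0w}}{m^0_{aw}}+\frac{\|u_{aw}\|_w^2}{\bar m_{aw}},\label{eq:Qdag}
\end{align}
where sums run over $a\in\A_w$. These are the large-sample variances of $\sum_ab_a\log\hat\gamma_{aw}$ in the two designs. The three terms come from the active arms, the control arm and the covariate distribution. The same kind of decomposition is familiar for uncensored multi-arm trials \citep{Ye2023}.

Let $\Omega_w$ be the positive definite matrix of $Q_w$, and let $\Pi_w:\mathbb R^k\to\mathbb R^{\A_w}$ select the coordinates in $\A_w$. Put
\[
\Sigma=\Big(\sum_w\Pi_w^\top\Omega_w^{-1}\Pi_w\Big)^{-1},\qquad \tau_a^2=\Big(\sum_{w\in\bw_a}\tau_{aw}^{-2}\Big)^{-1},\qquad \pi_{aw}=\frac{\tau_a^2}{\tau_{aw}^2}.
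\]
Thus $\pi_{aw}$ is the share of the information in separate trial $a$ that comes from window $w$. Without constancy, let $c_w\in\mathbb R^{\A_w}$ be the block of $c$ for window $w$, and define
\begin{equation}\label{eq:Vfree}
\V=\sum_wQ_w(c_w),\qquad \V^\dagger=\sum_wQ_w^\dagger(c_w).
\end{equation}
With constancy, let $c_w=(\pi_{aw}c_a)_{a\in\A_w}$, and define
\begin{equation}\label{eq:Vconst}
\V=c^\top\Sigma c,\qquad \V^\dagger=\sum_{a}c_a^2\tau_a^2=\sum_wQ_w^\dagger(c_w).
\end{equation}

\begin{theorem}\label{thm:bounds}
With or without constancy, $\V$ and $\V^\dagger$ are the efficiency bounds for $\theta$ in the platform trial and the separate trials. Specifically:
\begin{enumerate}[label=\roman*)]
\item For every regular estimator $\hat\theta$ based on the platform trial, the limit law of $(\hat\theta-\theta)/\V^{1/2}$ has variance at least one.
\item Given estimators satisfying \eqref{eq:AL} and consistent estimators of the matrices $n\Omega_w$, there is an estimator for which this limit law is standard normal.
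\end{enumerate}
The same holds for the separate trials with $\V^\dagger$ in place of $\V$.
\end{theorem}

Without constancy, the estimator in ii) is the plug-in estimator. With constancy, the vectors $\hat\ell_w=(\log\hat\gamma_{aw})_{a\in\A_w}$ are first combined into $\hat\ell=\hat\Sigma\sum_w\Pi_w^\top\hat\Omega_w^{-1}\hat\ell_w$, which estimates $(\log\gamma_a)_{a\in[k]}$. This is the network approach of \citet{Marschner2022}, applied to covariate-adjusted estimates. The squared ratio of the widths of the two resulting Wald intervals converges in probability to $\V/\V^\dagger$, and this ratio is the object of our study.

\section{Efficiency gains and losses from sharing controls}\label{sec:efficiency}

\subsection{Motivation}\label{sec:motivation}

The following examples use balanced designs with $\kappa=\rho$, no censoring before $t$, marginal relative risks, and the contrast $\gamma_1/\gamma_2$. Both satisfy the hypotheses of Theorem 4.1 of HL. We compare intervals whose standard errors are consistent for the true ones.

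\begin{example}[The design can lose]\label{ex:design}
Take one window, two interventions and $N$ participants per arm, so that $\rho=3/4$. Let $Z$ be Bernoulli$(1/2)$ and, for $p\in(0,1)$, let
\[
F_0(z)=p,\qquad F_1(z)=pz,\qquad F_2(z)=p(1-z).
\]
Each intervention fully protects one half of the population and has no effect on the other half. Then $s_0=(1-p)/p$, $s_1=s_2=2s_0$, and $u_1=-u_2=2z-1$. By \eqref{eq:Q} and \eqref{eq:Qdag} with $b=(1,-1)$,
\begin{equation}\label{eq:example}
\frac{\V}{\V^\dagger}=\frac{4s_0+4/3}{6s_0+1}=\frac{12-8p}{18-15p}.
\end{equation}
This exceeds one exactly when $p>6/7$, and tends to $4/3$ as $p\to1$. In a single window the estimators of HL satisfy \eqref{eq:AL}, so their platform interval is asymptotically wider. It remains wider for some $\kappa>\rho$, so both parts of their theorem fail. By continuity, the same is true if the zero risks are replaced by small positive ones.
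\end{example}

The reason for the loss is clearest when $p$ is near one. Outcomes are then nearly determined by $(A,Z)$, and almost all uncertainty concerns the prevalence of $Z$. The platform trial learns about it from $3N$ participants and the separate trials from $4N$. The proof in HL misses this effect because their Lemma B.8, on the covariance of two empirical covariate frequencies, omits the term that arises when the two covariate values coincide.

\begin{example}[The pooled estimator can lose]\label{ex:estimator}
Take three windows with equal $N_w$ and $\A_1=\{1\}$, $\A_2=\{1,3\}$, $\A_3=\{2\}$. Let $Z=W$, and let the outcome distributions be the same in all windows. The estimator of HL weights each value of $Z$ by its frequency among all participants in the relevant windows. For intervention 1, the weights are $(2/5,3/5)$ in the platform trial and $(1/2,1/2)$ in the separate trial. The ratio of the variances is therefore $(4/25+9/25)/(1/2)=26/25$. The estimator for intervention 2 is independent of this one and has the same asymptotic variance in both designs. Hence the platform interval is asymptotically wider, however rare the event.
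\end{example}

Example~\ref{ex:estimator} is why we compare efficiency bounds: they measure what each design can achieve when it is analyzed well. Example~\ref{ex:design} shows that even then the platform does not always win.

\subsection{Theoretical guarantees}\label{sec:guarantees}

Call a window \emph{head-to-head} if $\A_w=\{1,2\}$, and define
\[
K(p)=\begin{cases}\max\Big\{1,\dfrac{4p}{6-3p}\Big\}&\text{if there is a head-to-head window},\\[6pt] 1&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:main}
Suppose that the designs are balanced and $p\in(0,1]$. With or without constancy,
\[
\sup\frac{\V}{\V^\dagger}=K(p)\,\frac{\rho}{\kappa},
\]
where the supremum is over laws in $\M(p)$ and pairwise contrasts. With constancy, the supremum is unchanged if the contrast is fixed to be $\gamma_1-\gamma_2$ or $\gamma_1/\gamma_2$.
\end{theorem}

The platform is thus at least as efficient at every law in $\M(p)$ \emph{if and only if} $\kappa\ge K(p)\rho$. The threshold $\rho$ proposed by HL is correct for efficient estimators, and cannot be lowered, in two cases: when control risks are at most $6/7$, and when a third intervention is present in every window that the two share. Otherwise it must be raised, by a factor of at most $4/3$. The true threshold can exceed one. For instance, if two interventions overlap in two of five windows with equal $N_w$, then $\rho=6/7$ and $K(1)\rho=8/7$. Such a platform trial can be less precise than the separate trials even if it enrolls more participants than they do together.

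A worst-case ratio of one does not say how much is gained at a given law. The next result addresses this. Call interventions 1 and 2 \emph{isolated} if $\bw_1\cap\bw_2=\emptyset$ and, for $j=1,2$, every set $\bw_a$ that meets $\bw_j$ is contained in $\bw_j$.

\begin{theorem}\label{thm:gain}
Consider balanced designs, the analysis with constancy, and a pairwise contrast with $c_1c_2\ne0$.
\begin{enumerate}[label=\roman*)]
\item If the law is in $\M(p)$ with $p\le6/7$, and $G_{aw}(t|z)\ge g>0$ for all $a,w,z$, then
\[
\frac{\V}{\V^\dagger}\le\frac\rho\kappa\Big(1-\frac{2|c_1c_2|\tau_1\tau_2}{c_1^2\tau_1^2+c_2^2\tau_2^2}\,\delta\Big),
\]
where
\[
\delta=g\Big(1-\frac{7p}6\Big)\Big\{\frac{\gamma_1\gamma_2}{(1+\gamma_1)(1+\gamma_2)}\Big\}^{1/2}\sum_{w\in\bw_1\cap\bw_2}(\pi_{1w}\pi_{2w})^{1/2}.
\]
\item If $p<6/7$ and $\kappa=\rho$, then $\V<\V^\dagger$ at every law in $\M(p)$ if and only if interventions 1 and 2 are not isolated.
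\end{enumerate}
\end{theorem}

The sum in $\delta$ measures the overlap of the two interventions, and equals one when they draw their information from the same windows in the same proportions. For example, consider two equally precise trials with full overlap, rare events, no censoring and relative risks of $1/2$. Part i) then guarantees a variance reduction of nearly one third at $\kappa=\rho$, whatever the covariate effects. The bound becomes exact as $p\to0$ for a single window without covariates or censoring. Part ii) shows that two interventions can gain even if they never share a control: it suffices that a third intervention be available both inside and outside the windows of one of them.

\section{General allocations and contrasts}\label{sec:general}

We now drop \eqref{eq:balanced} and allow any sign pattern $(I,J)$. For a window $w$, put $I_w=I\cap\A_w$ and $J_w=J\cap\A_w$. Let $m^0_+$ and $\bar m_+$ be the sums of $m^0_{aw}$ and $\bar m_{aw}$ over $a\in I_w$, and let $m^0_-$ and $\bar m_-$ be the corresponding sums over $J_w$. Define
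\[
L_w=\max\Big\{\frac{m^0_+}{n_{0w}},\ \frac{m^0_-}{n_{0w}},\ \max_{a\in I_w\cup J_w}\frac{m_{aw}}{n_{aw}}\Big\},
\]
with empty sums and maxima equal to zero. If $I_w$ or $J_w$ is empty, set $R_w=L_w$. Otherwise, for $\lambda\ge L_w$, put
\begin{gather*}
\alpha_\pm=\frac{\lambda}{m^0_\pm}-\frac1{n_{0w}},\qquad \beta_\pm=\frac{\lambda}{\bar m_\pm}-\frac1{n_w},\\
B=\frac1{n_{0w}}+(\alpha_+\alpha_-)^{1/2},\qquad D=\frac1{n_w}-(\beta_+\beta_-)^{1/2},\qquad H_w(\lambda)=(1-p)B-pD.
\end{gather*}
Here $\alpha_\pm\ge0$ by the definition of $L_w$, and $\beta_\pm\ge0$ because $\bar m_\pm\le L_wn_w$. The function $H_w$ is continuous and increases to infinity. Set
\[
R_w=\min\{\lambda\ge L_w: H_w(\lambda)\ge0\}.
\]
If $p\le1/2$, then $R_w=L_w$, since $B\ge D$. If $p=1$, then $R_w=\max\{L_w,(\bar m_++\bar m_-)/n_w\}$, since
\begin{equation}\label{eq:Dneg}
D\le0\iff\beta_+\beta_-\ge n_w^{-2}\iff\lambda\ge(\bar m_++\bar m_-)/n_w .
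\end{equation}

\begin{theorem}\label{thm:general}
Fix arbitrary allocations, a sign pattern $(I,J)$ and $p\in(0,1]$. With or without constancy, every law in $\M(p)$ and every contrast with this pattern satisfy
\[
\V/\V^\dagger\le\max_wR_w .
\]
The right-hand side is the supremum of the left-hand side if $p=1$, if $p\le1/2$, or if in each window the ratio $m^0_{aw}/m_{aw}$ is constant over $a\in I_w$ and constant over $a\in J_w$. In particular, it is always the supremum for pairwise contrasts.
\end{theorem}

The first consequence is that the restriction to pairwise contrasts in Theorem~\ref{thm:main} is needed.

\begin{corollary}\label{cor:signs}
For balanced designs with $\kappa=\rho$, the supremum of $\V/\V^\dagger$ over $\M(p)$ and contrasts with pattern $(I,J)$ is $\max_wR_w$, where
\[
R_w=\begin{cases}\max\{1,4p/(6-3p)\}&\text{if $k_w=2$ and $|I_w|=|J_w|=1$},\\ \max\{|I_w|,|J_w|\}&\text{otherwise.}\end{cases}
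\]
\end{corollary}

The second concerns the choice of allocation. A larger control arm is often recommended for multi-arm trials, following \citet{Dunnett1955}, and one may ask whether some unequal allocation lowers the threshold in Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:smallest}
Suppose that $m_{aw}=m^0_{aw}=N_w$. A platform trial has $\V\le\V^\dagger$ for every pair of interventions, every contrast of that pair, and every law in $\M(p)$ if and only if, in each window,
\[
n_{aw}\ge N_w\ \text{ for all }a\in\A_w\cup\{0\},\qquad\text{and}\qquad n_w\ge\frac{4p}{2-p}N_w\ \text{ if }k_w\ge2 .
\]
\end{corollary}

Equal allocation with $(k_w+1)N_w$ participants is therefore the unique smallest choice that guarantees no loss, unless $k_w=2$ and $p>6/7$. In that case the window needs $4pN_w/(2-p)$ participants, and the additional ones may be placed on any arm. When $p=1$, such a window must be as large as the two separate trials that it replaces.

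\section{Numerical illustration}\label{sec:numerical}

Table~\ref{tab:ratios} evaluates our formulas for one window with two interventions, $\kappa=\rho=3/4$, no censoring, a constant control risk $p$, and the contrast $\gamma_1/\gamma_2$. In the first row, both interventions halve the risk of every participant, which gives the ratio $(2-p)/(3-2p)$. The second row is Example~\ref{ex:design}, which has the same marginal risks. Effect modification hardly matters when events are rare, and reverses the comparison when they are very common.

\begin{table}[ht]
\centering
\begin{tabular}{lcccccc}
\toprule
Control risk $p$ & 0.02 & 0.20 & 0.50 & $6/7$ & 0.95 & 0.99\\
\midrule
No effect modification & 0.669 & 0.692 & 0.750 & 0.889 & 0.955 & 0.990\\
Opposite effect modification & 0.669 & 0.693 & 0.762 & 1.000 & 1.173 & 1.295\\
Bound of Theorem~\ref{thm:gain} & 0.674 & 0.744 & 0.861 & 1.000 & -- & --\\
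Worst case $K(p)$ & 1.000 & 1.000 & 1.000 & 1.000 & 1.206 & 1.307\\
\bottomrule
\end{tabular}
\caption{The ratio $\V/\V^\dagger$ and its upper bounds, computed from closed forms. Values below one favor the platform trial. The first three rows have $\gamma_1=\gamma_2=1/2$.}
\label{tab:ratios}
\end{table}

\section{Conclusion}\label{sec:conclusion}

For pairwise comparisons of relative risks, we have determined the exact worst-case efficiency of a platform trial relative to separate trials, for every pattern of windows, every allocation and every bound on the control risk. In prevention trials, where events are uncommon, the conclusion anticipated by HL holds once the data are analyzed efficiently, and it extends to continuous covariates and to relative risks that vary across windows. Losses at matched arm sizes require a head-to-head window and a subgroup whose control risk exceeds $6/7$. Such risks can occur with endpoints like recovery.

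Our results have several limitations. They are asymptotic and concern designs that do not adapt to accumulating outcomes. With continuous covariates, the comparison of the bounds needs no smoothness, but attaining them requires adequate nuisance estimators. The suprema allow event rates to differ across windows. Finally, one case of Theorem~\ref{thm:general} is not settled: if $1/2<p<1$ and interventions of the same sign have separate trials with different allocation ratios, we prove the upper bound but do not claim that it is sharp.

\appendix
\section{Proofs}

\subsection{Proofs for Section~\ref{sec:bounds}}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
Given $(A,W,Z)$, the process $M$ is a martingale by \ref{A2}. For bounded functions $h_1,h_2$, the integrals $\int_0^th_j\,dM$ have conditional mean zero and conditional covariance $\int_0^th_1h_2\,SG\,d\Lambda$. By \ref{A1}, the covariate has law $P_w$ on every arm in window $w$. The martingale terms in \eqref{eq:IF} are thus uncorrelated with one another and with the covariate terms, and
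\[
n^{-1}\operatorname{Var}\Big\{\sum_{a\in\A_w}b_a(f_{aw}-f_{0w})\Big\}=Q_w(b).
\]
Functions $f_{aw}$ from different windows are uncorrelated. Part ii) now follows from \eqref{eq:AL}, the central limit theorem and the delta method, using the estimators described after the theorem.

For part i), stack the $f_{aw}$, including those for control, into a vector
\[
f=\psi(W,Z)+\int_0^th(t',A,W,Z)\,M(dt').
\]
By \ref{A2}, $\psi$ and $h$ are bounded, and $\psi(w,\cdot)$ has mean zero under $P_w$. The matrix $\Gamma=E[ff^\top]$ is positive definite because every $s_{aw}$ is positive. For $\eta$ near zero, replace $dP_w$ by $(1+\eta^\top\psi)\,dP_w$ and $d\Lambda_{aw}$ by $(1+\eta^\top h)\,d\Lambda_{aw}$ on $[0,t]$. Leave the design and the censoring law unchanged. The likelihood ratio of one observation is
\[
(1+\eta^\top\psi)\{1+\eta^\top h(X)\}^{\Delta1(X\le t)}\exp\Big(-\eta^\top\int_0^{\min(X,t)}h\,d\Lambda\Big).
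\]
This is smooth in $\eta$ with bounded derivatives, since $\Lambda_{aw}(t|\cdot)$ is bounded. Hence the submodel is differentiable in quadratic mean, with score $f$ and information $\Gamma$. Each $\log\mu_{aw}$ is smooth in $\eta$, with gradient at zero
\[
\frac1{\mu_{aw}}\int\Big\{F_{aw}\psi+S_{aw}(t|z)\int_0^th\,d\Lambda_{aw}\Big\}dP_w=E[f_{aw}f].
\]
The map $\eta\mapsto(\log\mu_{aw})$ therefore has Jacobian $\Gamma$. By the inverse function theorem, we may use $(\log\mu_{aw})$ as the parameter, and its information is $\Gamma^{-1}$.

Change parameters linearly to the $\log\mu_{0w}$ and the vectors $\ell_w=(\log\gamma_{aw})_{a\in\A_w}$. With the former as nuisance parameters, the information for the $\ell_w$ in $n$ observations is block diagonal with blocks $\Omega_w^{-1}$. This gives the Cram\'er--Rao bound \eqref{eq:Vfree}. Constancy is the linear restriction $\ell_w=\Pi_w\ell$, under which the information for $\ell$ is $\sum_w\Pi_w^\top\Omega_w^{-1}\Pi_w=\Sigma^{-1}$. This gives \eqref{eq:Vconst}. The convolution theorem \citep{Hajek1970} states that, in a locally asymptotically normal model, the limit law of a regular estimator is the normal law with the Cram\'er--Rao variance convolved with another law. This proves i). No other submodel gives a larger bound, because $n\V$ is the variance of a linear combination of the $f_{aw}$ that is a gradient of $\theta$.

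For the separate trials, apply the same construction to each trial, with its own $\eta$, and take the product of the independent experiments.
\end{proof}

\begin{lemma}\label{lem:variational}
With constancy, $\V$ is the minimum of $\sum_wQ_w(b_w)$ subject to $\sum_w\Pi_w^\top b_w=c$. A feasible $(b_w)$ attains the minimum if and only if there is $\chi\in\mathbb R^k$ with $\Omega_wb_w=\Pi_w\chi$ for all $w$. Consequently, with or without constancy,
\begin{equation}\label{eq:reduce}
\V\le\sum_wQ_w(c_w),\qquad \V^\dagger=\sum_wQ_w^\dagger(c_w).
\end{equation}
\end{lemma}

\begin{proof}
Let $b_w^*=\Omega_w^{-1}\Pi_w\Sigma c$, which is feasible. Expanding the square shows that every feasible $(b_w)$ satisfies $\sum_wQ_w(b_w)=c^\top\Sigma c+\sum_wQ_w(b_w-b_w^*)$. So $(b_w^*)$ is the unique minimizer. If a feasible $(b_w)$ has $\Omega_wb_w=\Pi_w\chi$, then $\Sigma^{-1}\chi=c$ and $b_w=b_w^*$. Finally, $(c_w)$ is feasible because $\sum_w\pi_{aw}=1$.
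\end{proof}

\subsection{Preliminaries for the proof of Theorem~\ref{thm:general}}

In this subsection we fix a window and omit it from the notation, except in $n_w$, $I_w$, $J_w$, $L_w$, $R_w$ and $H_w$. The first lemma is the key step. It shows that effect modification can create negative correlation only to a limited extent, relative to the variance of the control arm.

\begin{lemma}\label{lem:key}
Suppose that $F_0\le p$, and let $r,r'$ be nonnegative functions in $L^2(P_w)$ with mean one. For all numbers $B'\ge D'\ge0$,
\[
B's_0+D'\langle r-r_0,r'-r_0\rangle\ge\frac{(1-p)B'-pD'}{\mu_0}.
\]
\end{lemma}

\begin{proof}
Since $0\le r_0\le p/\mu_0$ and $r_0$ has mean one, $d=p/\mu_0-\|r_0\|^2$ is nonnegative. By \eqref{eq:sbounds}, $s_0\ge(1-p)/\mu_0+d$. Moreover $\langle r,r'\rangle\ge0$, while $\langle r,r_0\rangle$ and $\langle r',r_0\rangle$ are at most $p/\mu_0$. Hence
\[
\langle r-r_0,r'-r_0\rangle\ge\|r_0\|^2-2p/\mu_0=-p/\mu_0-d.
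\]
Combine the two bounds and discard $(B'-D')d\ge0$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let the law be in $\M(p)$, let $\lambda\ge L_w$, and let $b$ have sign pattern $(I,J)$. Put $x=\sum_{a\in I_w}b_a$ and $y=-\sum_{a\in J_w}b_a$. If $xy=0$, then $Q(b)\le\lambda Q^\dagger(b)$. Otherwise,
\begin{equation}\label{eq:window}
\lambda Q^\dagger(b)-Q(b)\ge\frac{2xy}{\mu_0}\{(1-p)B-p\max(D,0)\}.
\end{equation}
In particular, $Q(b)\le R_wQ^\dagger(b)$.
\end{lemma}

\begin{proof}
Suppose that $x,y>0$. Define $u_+=\sum_{I_w}b_au_a/x$ and $u_-=\sum_{J_w}|b_a|u_a/y$. Each has the form $r-r_0$, where $r$ is a convex combination of the $r_a$ and so is nonnegative with mean one. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\sum_{a\in I_w}\frac{b_a^2}{m^0_a}\ge\frac{x^2}{m^0_+},\qquad \sum_{a\in I_w}\frac{b_a^2\|u_a\|^2}{\bar m_a}\ge\frac{x^2\|u_+\|^2}{\bar m_+},
\end{equation}
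and likewise for $J_w$. The active arms contribute $\sum_ab_a^2s_a(\lambda/m_a-1/n_a)\ge0$ to $\lambda Q^\dagger-Q$. Therefore
\begin{align}\label{eq:expand}
\lambda Q^\dagger(b)-Q(b)\ge{}& s_0\Big(\alpha_+x^2+\alpha_-y^2+\frac{2xy}{n_0}\Big)\nonumber\\
&+\beta_+x^2\|u_+\|^2+\beta_-y^2\|u_-\|^2+\frac{2xy}{n_w}\langle u_+,u_-\rangle.
\end{align}
If $x$ or $y$ is zero, the same inequality holds without the terms that involve it. The remaining terms are nonnegative, which proves the first claim.

For $x,y>0$, the inequality of arithmetic and geometric means bounds the right-hand side of \eqref{eq:expand} below by
\[
2xy\Big\{Bs_0+(\beta_+\beta_-)^{1/2}\|u_+\|\|u_-\|+\frac{\langle u_+,u_-\rangle}{n_w}\Big\}.
\]
Let $D'=\max(D,0)$. Since $0\le1/n_w-D'\le(\beta_+\beta_-)^{1/2}$, the expression in braces is at least $Bs_0+D'\langle u_+,u_-\rangle$. As $D'\le1/n_w\le1/n_0\le B$, Lemma~\ref{lem:key} gives \eqref{eq:window}. At $\lambda=R_w$, the right-hand side of \eqref{eq:window} is nonnegative: this is clear if $D\le0$, and follows from $H_w(R_w)\ge0$ if $D>0$.
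\end{proof}

\begin{lemma}\label{lem:lower}
Suppose that one of the three conditions for equality in Theorem~\ref{thm:general} holds, and let $0<\lambda<R_w$. There are a law for window $w$, satisfying \ref{A2} and $F_0\le p$, and a vector $b$ with sign pattern $(I,J)$ such that $Q(b)>\lambda Q^\dagger(b)$.
\end{lemma}

\begin{proof}
We use no censoring, so that $s_a=\int F_a(1-F_a)\,dP_w/\mu_a^2$. Any risks in $[0,1)$ can be realized by continuous event times. Active arms whose risk is not specified below have risk $1/2$. It suffices to treat $\lambda$ close to $R_w$.

Suppose first that $R_w=L_w$, and let $Z$ be constant. If $L_w=m_a/n_a$ for some $a\in I_w\cup J_w$, take $F_0=p/2$ and $F_a=\epsilon$, and let $b$ be supported on $a$. As $\epsilon\to0$, $s_a$ dominates and $Q(b)/Q^\dagger(b)\to m_a/n_a$. If $L_w=m^0_+/n_0$, take $F_0=\epsilon$, with $b_a=m^0_a$ on $I_w$ and $b_a=0$ elsewhere. Now $s_0$ dominates and the ratio tends to $m^0_+/n_0$. The case $L_w=m^0_-/n_0$ is symmetric.

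Suppose next that $R_w>L_w$, which requires $p>1/2$, and take $\lambda\in(L_w,R_w)$. Then $\alpha_\pm,\beta_\pm>0$ and $H_w(\lambda)<0$. Put
\[
x=\alpha_+^{-1/2},\qquad y=\alpha_-^{-1/2},\qquad \zeta=\frac{y}{x}\Big(\frac{\beta_-}{\beta_+}\Big)^{1/2}.
\]
Let $Z$ be Bernoulli with mean $1/(1+\zeta)$. Set $F_0=p$, and
\[
F_a(z)=z,\quad b_a=\frac{x\bar m_a}{\bar m_+}\quad(a\in I_w);\qquad F_a(z)=1-z,\quad b_a=-\frac{y\bar m_a}{\bar m_-}\quad(a\in J_w).
\]
The other coordinates of $b$ are zero. Then $s_a=0$ on $I_w\cup J_w$, and
\[
s_0=\frac{1-p}p,\qquad\|u_+\|^2=\zeta,\qquad\|u_-\|^2=\frac1\zeta,\qquad\langle u_+,u_-\rangle=-1.
\]
The second inequality in \eqref{eq:CS} is an equality. The first is an equality if the allocation ratios are constant over $I_w$, and is multiplied by $s_0=0$ if $p=1$. The same applies to $J_w$. Hence \eqref{eq:expand} is an equality, and by the choice of $x$, $y$ and $\zeta$,
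\[
\lambda Q^\dagger(b)-Q(b)=2xy(Bs_0-D)=\frac{2xy}{p}H_w(\lambda)<0.
\]
Finally, multiply all risks by a common factor slightly below one. Then \ref{A2} holds, and the strict inequality persists by continuity.
\end{proof}

\subsection{Proofs for Section~\ref{sec:general}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Each $c_w$ has sign pattern $(I,J)$, since the weights $\pi_{aw}$ are positive. The upper bound follows from \eqref{eq:reduce} and Lemma~\ref{lem:upper}.

For sharpness, let $w^*$ maximize $R_w$ and let $0<\lambda<R_{w^*}$. Take the law for $w^*$ and the vector $b$ from Lemma~\ref{lem:lower}. Set $\gamma_a=\gamma_{aw^*}$ for $a\in\A_{w^*}$ and $\gamma_a=1$ otherwise. In every other window, use a constant covariate, no censoring, $F_{0w}=\epsilon$ and $F_{aw}=\gamma_a\epsilon$. For small $\epsilon$, this law is in $\M(p)$ and satisfies \ref{A4}.

Without constancy, the contrast $\sum_ab_a\log\gamma_{aw^*}$ has $\V/\V^\dagger=Q_{w^*}(b)/Q^\dagger_{w^*}(b)>\lambda$. With constancy, use the contrast $\sum_ab_a\log\gamma_a$, so that $c=\Pi_{w^*}^\top b$. Since $\tau_a^2\le\tau_{aw^*}^2$, we have $\V^\dagger\le Q^\dagger_{w^*}(b)$. With $\chi=\Pi_{w^*}^\top\Omega_{w^*}b$,
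\[
\V=c^\top\Sigma c\ge2c^\top\chi-\chi^\top\Sigma^{-1}\chi=Q_{w^*}(b)-\sum_{w\ne w^*}(\Pi_w\chi)^\top\Omega_w^{-1}\Pi_w\chi .
\]
For $w\ne w^*$, the matrix $\Omega_w$ dominates the diagonal matrix with entries $s_{aw}/n_{aw}$, which tend to infinity as $\epsilon\to0$. The last sum therefore tends to zero, and $\V/\V^\dagger>\lambda$ for small $\epsilon$.
\end{proof}

We will use the following calculation several times. If $|I_w|=|J_w|=1$ and $m_{aw}=m^0_{aw}=N_w$, then
\begin{equation}\label{eq:sym}
B=\frac{\lambda}{N_w},\qquad D=\frac2{n_w}-\frac{\lambda}{2N_w},\qquad H_w(\lambda)=\frac{(2-p)\lambda}{2N_w}-\frac{2p}{n_w}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:signs}]
The allocation ratios are all equal, so the bound in Theorem~\ref{thm:general} is the supremum. Here $n_w=(k_w+1)N_w$ and $L_w=\max\{|I_w|,|J_w|\}$. If $I_w$ or $J_w$ is empty, then $R_w=L_w$ by definition. If both are nonempty and $L_w\ge2$, then
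\[
(\bar m_++\bar m_-)/n_w=2(|I_w|+|J_w|)/(k_w+1)<L_w,
\]
so $H_w(L_w)\ge0$ by \eqref{eq:Dneg} and again $R_w=L_w$. If $|I_w|=|J_w|=1$, then \eqref{eq:sym} gives
\[
R_w=\max\Big\{1,\frac{4p}{(k_w+1)(2-p)}\Big\},
\]
which equals one when $k_w\ge3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smallest}]
By Theorem~\ref{thm:general}, the property holds if and only if $R_w\le1$ for every window and every pair. The inequalities $L_w\le1$, over all pairs, say that $n_{aw}\ge N_w$ on every arm. Given these, the remaining requirement is $H_w(1)\ge0$ in windows that contain both members of a pair. By \eqref{eq:sym}, this says that $n_w\ge4pN_w/(2-p)$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:efficiency}}

For fixed $N_w$, the bound $\V$ is proportional to $1/\kappa$ and $\V^\dagger$ does not depend on $\kappa$. We may therefore take $\kappa=\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
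The first claim is Corollary~\ref{cor:signs} with $I=\{1\}$ and $J=\{2\}$.

For the second, note that both $\gamma_1-\gamma_2$ and $\gamma_1/\gamma_2$ have $c_1=-c_2$ whenever $\gamma_1=\gamma_2$. Suppose that $K(p)>1$. In a head-to-head window, the construction in Lemma~\ref{lem:lower} has $x=y$ and $\zeta=1$. Hence $b_1=-b_2$ and $\gamma_1=\gamma_2$, and the laws built in the proof of Theorem~\ref{thm:general} approach the supremum for both contrasts.

Suppose instead that $K(p)=1$. In all windows, use a constant covariate, no censoring, $F_{0w}=p/2$, and $F_{aw}=\epsilon$ on every active arm. As $\epsilon\to0$, the matrix $\epsilon N_w\Omega_w$ tends to the identity and $\epsilon N_w\tau_{aw}^2\to1$. For $c_1=-c_2=1$, both $\epsilon\V$ and $\epsilon\V^\dagger$ then tend to $\sum_{j=1}^2(\sum_{w\in\bw_j}N_w)^{-1}$, so their ratio tends to one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gain}]
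For i), apply Lemma~\ref{lem:upper} with $\lambda=1$ and $b=c_w$. In a window $w\in\bw_1\cap\bw_2$, \eqref{eq:sym} gives $B=1/N_w$ and $D\le1/(6N_w)$. In the other windows $Q_w(c_w)\le Q_w^\dagger(c_w)$. By \eqref{eq:reduce},
\begin{equation}\label{eq:gap}
\V^\dagger-\V\ge2|c_1c_2|\Big(1-\frac{7p}6\Big)\sum_{w\in\bw_1\cap\bw_2}\frac{\pi_{1w}\pi_{2w}}{N_w\mu_{0w}}.
\end{equation}
Since $r_{jw}$ and $r_{0w}$ are nonnegative, $\|u_{jw}\|_w^2\le\|r_{jw}\|_w^2+\|r_{0w}\|_w^2$. Together with \eqref{eq:sbounds} and $g\le1$, this gives
\[
N_w\tau_{jw}^2=s_{jw}+s_{0w}+\tfrac12\|u_{jw}\|_w^2\le\frac1g\Big(\frac1{\mu_{jw}}+\frac1{\mu_{0w}}\Big)=\frac{1+\gamma_j}{g\gamma_j\mu_{0w}}.
\]
Taking the geometric mean over $j=1,2$ yields
\[
\frac1{N_w\mu_{0w}}\ge g\,\tau_{1w}\tau_{2w}\Big\{\frac{\gamma_1\gamma_2}{(1+\gamma_1)(1+\gamma_2)}\Big\}^{1/2}.
\]
Substitute this into \eqref{eq:gap} and use $\pi_{jw}\tau_{jw}=\tau_j\pi_{jw}^{1/2}$. We obtain $\V^\dagger-\V\ge2|c_1c_2|\tau_1\tau_2\delta$, which is i). For a single window without covariates or censoring and with $F_0=p$, we have $\V^\dagger-\V=2|c_1c_2|(1-p)/(Np)$ and $Np\tau_j^2=1+1/\gamma_j-2p$. The ratio of the actual gain to the guaranteed gain then tends to one as $p\to0$, as claimed after the theorem.

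For ii), suppose that $\V=\V^\dagger$ at some law in $\M(p)$. By \eqref{eq:gap}, $\bw_1\cap\bw_2=\emptyset$. For $j\in\{1,2\}$ and $w\in\bw_j$, the vector $c_w$ then has a single nonzero coordinate, and
\[
Q_w^\dagger(c_w)-Q_w(c_w)=\frac{c_j^2\pi_{jw}^2\|u_{jw}\|_w^2}{N_w}\Big(\frac12-\frac1{k_w+1}\Big)\ge0 .
\]
Equality of the two bounds forces $u_{jw}=0$ whenever $k_w\ge2$, and forces $(c_w)$ to be the minimizer in Lemma~\ref{lem:variational}. Hence there is $\chi$ such that, for every $a\notin\{1,2\}$ and $w\in\bw_a$,
\begin{equation}\label{eq:KKT}
\chi_a=(\Omega_wc_w)_a=\begin{cases}c_j\pi_{jw}s_{0w}/N_w&\text{if }w\in\bw_j,\ j\in\{1,2\},\\0&\text{if }w\notin\bw_1\cup\bw_2.\end{cases}
\end{equation}
The right-hand side is positive on $\bw_1$, negative on $\bw_2$ and zero elsewhere, while the left-hand side does not depend on $w$. So $\bw_a$ lies inside $\bw_1$, inside $\bw_2$, or outside both. That is, interventions 1 and 2 are isolated.

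Conversely, suppose that they are isolated. Take a constant covariate, no censoring, and risk $p/2$ on every arm in every window. Then $Q_w(c_w)=Q_w^\dagger(c_w)$ for all $w$, and $\pi_{jw}/N_w$ is constant over $w\in\bw_j$. By isolation, \eqref{eq:KKT} defines $\chi_a$ unambiguously for each $a\notin\{1,2\}$. Setting $\chi_j=c_j\tau_j^2$ for $j=1,2$, we get $\Omega_wc_w=\Pi_w\chi$ for all $w$. Lemma~\ref{lem:variational} then gives $\V=\V^\dagger$.
\end{proof}

\end{document}
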